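\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\ogw}{OGW}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hh}{\widetilde{H}}
\newcommand{\e}{\epsilon}

\begin{document}
\title{A retraction onto bounding chains in open Gromov-Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solomon and Tukachinsky defined genus zero open Gromov-Witten invariants with boundary constraints by classifying bounding chains up to gauge equivalence. We give a short proof of their classification, both for rational cohomology spheres and in the real spin case. Obstruction theory is replaced by the iteration of a single map, which retracts chains of degree one onto bounding chains. Retracting a multiple of a volume form proves existence, and retracting a line segment proves uniqueness. The axioms of the invariants follow directly from the formula for the map.
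\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The number of $J$-holomorphic disks with boundary on a Lagrangian $L\subset X$ that meet given constraints is usually not an invariant. In a one-parameter family, a disk can break in two and drop out of the count. Solomon and Tukachinsky~\cite{ST2} overcame this difficulty in every dimension by replacing a point constraint on $L$ with a bounding chain in the sense of Fukaya-Oh-Ohta-Ono~\cite{FOOO}. This is an element $b$ of degree one in the Fukaya $A_\infty$ algebra of $L$ whose curvature
\[
F(b):=\sum_{k\ge0}\m_k(b^{\otimes k})
\]
is a multiple of the unit. The central result of~\cite{ST2} is that, under cohomological hypotheses on $L$, there is a bounding chain with any prescribed value of $\int_Lb$, and it is unique up to gauge equivalence.

The purpose of this paper is to give a simpler proof. Let $h$ be the homotopy operator of Hodge theory on $L$, and put
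\[
\Phi(b):=b-hF(b).
\]
The map $\Phi$ preserves $\int_Lb$ and fixes \emph{every} bounding chain. One estimate shows that the iterates $\Phi^m(b)$ converge to a bounding chain $r(b)$. The estimate holds equally well on $[0,1]\times L$, with $h$ acting along $L$. The classification then comes down to two formulas.
\begin{itemize}
\item If $v$ is a top form with $\int_Lv=1$, then $r(av)$ is a bounding chain with integral $a$.
\item If $b,b'$ are bounding chains with equal integrals, then $r\big((1-\tau)b+\tau b'\big)$, where $\tau$ is the coordinate on $[0,1]$, is a gauge equivalence between them.
\end{itemize}
Moreover, $r$ inherits the symmetries of $F$. This accounts for the real case and for the unit and divisor axioms without any further construction.

\subsection{Statement of results}
Theorems~\ref{thm:inv}--\ref{thm:ax} below are Theorems~1--4 of~\cite{ST2}, and we keep the setting of that paper. See Remark~\ref{rem:sign} concerning one sign.

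\subsubsection{$A_\infty$ algebras}\label{sssec:setting}
Let $(X,\omega)$ be a connected symplectic manifold of dimension $2n>0$ for which Gromov compactness holds. Let $L\subset X$ be a closed connected Lagrangian with a relative spin structure. In particular, $L$ is oriented and its Maslov index $\mu$ is even. Fix a subgroup $S_L\subset H_2(X,L;\Z)$ annihilated by $\omega$ and $\mu$. Put $\Pi=H_2(X,L;\Z)/S_L$ and $\beta_0=0\in\Pi$. The coefficient rings are
\begin{gather*}
\Lambda=\Big\{\sum_i a_iT^{\beta_i}\;\Big|\;a_i\in\R,\ \beta_i\in\Pi,\ 0\le\omega(\beta_i)\to\infty\Big\},\\
R=\Lambda[[s,t_0,\dots,t_N]],\qquad Q=\R[t_0,\dots,t_N].
\end{gather*}
They are graded commutative, with $\deg T^\beta=\mu(\beta)$, $\deg s=1-n$ and $\deg t_j\in\Z$. Give $T^\beta$ weight $\omega(\beta)$, and give $s$ and $t_j$ weight $1$. The valuation $\nu$ of a series is the least weight of a monomial occurring in it. Tensor products, and products with ideals, are completed with respect to $\nu$. The ideals of elements of positive valuation are written $\I_R\subset R$ and $\I_Q\subset Q$.

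Let $A^*(X,L)$ be the complex of forms on $X$ whose pull-back to $L$ is a constant function, and so is zero in positive degree. Its cohomology is written $\Hh^*(X,L)$. Put
\[
C=A^*(L)\otimes R,\qquad D=A^*(X,L)\otimes Q,\qquad \Hh^*(X,L;Q)=H^*(D).
\]

For an $\omega$-tame almost complex structure $J$, let $\M_{k+1,l}(\beta)$ be the moduli space of stable $J$-holomorphic disks of class $\beta$ with $k+1$ cyclically ordered boundary points and $l$ interior points. It is oriented as in~\cite[Chapter 8]{FOOO}. Its evaluation maps are $evb_0,\dots,evb_k$ to $L$ and $evi_1,\dots,evi_l$ to $X$. We make the regularity assumptions of~\cite{ST1,ST2}. That is, $J$ ranges over a fixed path-connected set $\J$ such that, for elements of $\J$ and for smooth paths in $\J$, the moduli spaces of disks and of spheres are regular, they are smooth orbifolds with corners, and evaluation at the zeroth point is a proper submersion.

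Given a closed $\gamma\in(\I_QD)_2$, define $\m_k=\sum_\beta T^\beta\m_{k,\beta}$ for $k\ge-1$ by
\begin{equation}\label{eq:m}
\begin{split}
\m_{k,\beta}(x_1,\dots,x_k)&=(-1)^{1+\sum_jj(\deg x_j+1)}\sum_{l\ge0}\frac1{l!}(evb_0)_*\Big(\bigwedge_{j=1}^levi_j^*\gamma\wedge\bigwedge_{j=1}^kevb_j^*x_j\Big),\quad k\ge 0,\\
\m_{-1,\beta}&=\sum_{l\ge0}\frac1{l!}\int_{\M_{0,l}(\beta)}\bigwedge_{j=1}^levi_j^*\gamma,
\end{split}
\end{equation}
for $x_j\in C$, with the single exception $\m_{1,\beta_0}=d$. Define also
\begin{equation}\label{eq:pair}
\langle x,y\rangle=(-1)^{\deg y}\int_Lx\wedge y.
\end{equation}

\subsubsection{Bounding pairs and the superpotential}
With $\gamma$ as above and $b\in(\I_RC)_1$, call $(\gamma,b)$ a \textbf{bounding pair} for $J$ if $F(b)=c\cdot1$ with $c\in(\I_R)_2$. Gauge equivalence, written $\sim$, is recalled in Definition~\ref{dfn:gauge}. It allows $J$, $\gamma$ and $b$ all to vary.

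Let $\D:R\to R$ be the projection that retains exactly those monomials which are free of $s$ and whose class $\beta$ comes from $H_2(X;\Z)$. The \textbf{superpotential} is
\begin{equation}\label{eq:Omega}
\Omega_J(\gamma,b)=(-1)^n(\Id-\D)\Psi(b),\qquad
\Psi(b)=\m_{-1}+\sum_{k\ge0}\frac{\langle\m_k(b^{\otimes k}),b\rangle}{k+1}.
\end{equation}

\begin{thm}[Invariance]\label{thm:inv}
Gauge equivalent bounding pairs have the same superpotential.
\end{thm}

The main results concern the map
\[
\varrho:\{\text{bounding pairs}\}/\!\sim\;\longrightarrow\;(\I_Q\Hh^*(X,L;Q))_2\oplus(\I_R)_{1-n},
\qquad [\gamma,b]\mapsto\Big([\gamma],\int_Lb\Big),
\]
which is well defined by Lemma~\ref{lm:rho}.

\begin{thm}[Classification for cohomology spheres]\label{thm:sphere}
If $H^i(L;\R)=0$ for $0<i<n$, then $\varrho$ is a bijection.
\end{thm}

In a \textbf{real setting}, $L$ is fixed pointwise by an anti-symplectic involution $\phi$ of $X$, the group $S_L$ contains the image of $\Id+\phi_*$, and each $\deg t_j$ is even. Furthermore, $J$ ranges over a path-connected set $\J_\phi\subset\J$ of structures with $\phi^*J=-J$. Let $\sigma$ be the ring involution given by
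\[
\sigma T^\beta=(-1)^{\mu(\beta)/2}T^\beta,\qquad \sigma t_j=(-1)^{\deg t_j/2}t_j,\qquad \sigma s=-s.
\]
A form or cohomology class $x$ with coefficients in $R$ or $Q$ is \textbf{real} if $\sigma\phi^*x=-x$. For elements of $R$ and $C$, this just says $\sigma x=-x$.

\begin{thm}[Classification in the real spin case]\label{thm:real}
In a real setting, suppose that the relative spin structure is a spin structure, that $n\not\equiv1\pmod4$, and that
\begin{equation}\label{eq:hyp}
H^i(L;\R)=0\quad\text{whenever }\ 0<i<n\ \text{ and }\ i\equiv0,\,3,\,n\text{ or }n+1\pmod4.
\end{equation}
Then $\varrho$ maps the gauge equivalence classes of real bounding pairs bijectively onto the pairs $(\Gamma,a)$ with $\Gamma\in(\I_Q\Hh^*(X,L;Q))_2$ real and $a\in(\I_R)_{1-n}$.
\end{thm}

Condition~\eqref{eq:hyp} combines the three cases listed in~\cite[Theorem 3]{ST2}.

\subsubsection{Open Gromov-Witten invariants and axioms}
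Under the hypothesis of Theorem~\ref{thm:sphere}, let $W=\Hh^*(X,L)$. Under that of Theorem~\ref{thm:real}, let $W$ be the sum over $k$ of the $(-1)^k$-eigenspaces of $\phi^*$ on $\Hh^{2k}(X,L)$. Choose a homogeneous basis $\Gamma_0,\dots,\Gamma_N$ of $W$, and put $\deg t_j=2-\deg\Gamma_j$. By the preceding theorems, there is a bounding pair, real in the second case, on which $\varrho$ takes the value $(\sum_jt_j\Gamma_j,s)$, and its superpotential $\Omega$ depends neither on the pair nor on $J$. For $A=\sum_ja_j\Gamma_j$, write $\partial_A=\sum_ja_j\partial_{t_j}$. The \textbf{open Gromov-Witten invariants} are
\[
\ogw_{\beta,k}(A_1,\dots,A_l)=\text{coefficient of $T^\beta$ in }\ \partial_{A_1}\cdots\partial_{A_l}\partial_s^k\Omega\,\big|_{s=t_j=0}.
\]
A change of basis amounts to a linear change of the coordinates $t_j$ that leaves $\sum_jt_j\Gamma_j$ and $\partial_A$ unchanged, so it does not affect these numbers.

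\begin{thm}[Axioms]\label{thm:ax}
For homogeneous $A_j\in W$, the following hold.
\begin{enumerate}
\item (Degree) If $\ogw_{\beta,k}(A_1,\dots,A_l)\ne0$, then $n-3+\mu(\beta)+k+2l=kn+\sum_j\deg A_j$.
\item (Symmetry) $\ogw_{\beta,k}$ is graded symmetric.
\item (Unit) $\ogw_{\beta,k}(1,A_1,\dots,A_{l-1})$ is $(-1)^n$ for $(\beta,k,l)=(\beta_0,1,1)$, and $0$ otherwise.
\item (Zero) $\ogw_{\beta_0,k}(A_1,\dots,A_l)=0$ unless $k=l=1$ and $\deg A_1=0$.
\item (Divisor) If $\deg A_l=2$ and $\int_\beta A_l$ is well defined for $\beta\in\Pi$, then
\[
\ogw_{\beta,k}(A_1,\dots,A_l)=\Big(\int_\beta A_l\Big)\ogw_{\beta,k}(A_1,\dots,A_{l-1}).
\]
\item (Deformation invariance) The invariants are unchanged by a deformation of $\omega$ during which $L$ stays Lagrangian, $\omega$ vanishes on $S_L$ and, in the real case, $\phi^*\omega=-\omega$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:sign}
In~\cite{ST2}, the number $\ogw_{\beta_0,1}(1)$ is given as $-1$, which agrees with the above for odd $n$. The computation there takes $\langle1,b\rangle$ to be $(-1)^n\int_Lb$. We follow the definition~\eqref{eq:pair}, which gives $-\int_Lb$. This accounts for the different sign when $n$ is even.
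\end{rem}

\subsection{Context}

\subsubsection{Obstruction theory}
The proof in~\cite{ST2} adapts the obstruction theory of~\cite{FOOO}. It orders a monoid of monomials by valuation, attaches an obstruction class to each monomial, and chooses primitives according to degree. There are five such inductions: for existence, for uniqueness, for their two real versions, and for finding a representative compatible with the unit and divisor axioms. Those that produce gauge equivalences use the cohomology of $[0,1]\times L$ relative to its boundary. Chen~\cite{Chen} recasts the construction in terms of pseudocycles. The extensions by Tukachinsky~\cite{Tuk} and Kosloff-Solomon~\cite{KS} also proceed by obstruction theory. Hirschi-Hugtenburg~\cite{HH} remove the regularity assumptions from the definition of the invariants, taking a bounding pair as given.

\subsubsection{Homotopy operators}
Solving a Maurer-Cartan equation with a Green's operator is the method of Kuranishi~\cite{Kur}. Indeed, started at a harmonic form, the sequence $\Phi^m(b)$ is his iteration. For its $L_\infty$ version, see Getzler~\cite{Get1,Get2}. Raising the valuation of the curvature by successive corrections is also a familiar device; see, for example,~\cite{Sch}.

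The closest precedent in open Gromov-Witten theory is the work of Netser Zernik~\cite{NZ1,NZ2}. In an equivariant setting, he obtains a weak bounding cochain from a single homotopy operator by homological perturbation. Homotopy operators are applied to pseudoisotopies by Fukaya~\cite{Fuk1} and by Yuan~\cite{Yuan}, who also tracks a divisor axiom. They are combined with involutions by Solomon~\cite{Sol2}.

\subsubsection{The present work}
Homological perturbation produces solutions satisfying the gauge condition $hb=0$. To classify all bounding chains that way, one must also construct a minimal model and show that passing to it preserves gauge equivalence classes. Our observation is that, if no gauge condition is imposed, the iteration is a retraction, so the existence proof run over an interval is the uniqueness proof. Thus a single induction suffices. We need no ordering of monomials, relative obstruction classes, minimal models or $A_\infty$ morphisms.

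The results we quote are the properties of the operations~\eqref{eq:m} from~\cite{ST1}, the orientation sign of conjugation from~\cite{FOOOinv,Sol1}, Gromov compactness, and the Hodge theorem. All but the last are also inputs to~\cite{ST2}. The proof of Theorem~\ref{thm:inv} is the already short computation of~\cite{Fuk2,ST2}, included for completeness. We do not revisit the comparisons with the invariants of Welschinger and Georgieva~\cite[Theorems 5 and 6]{ST2}.

\subsection{Outline}
Section~\ref{sec:ainf} lists the properties of the operations $\m_k$. Section~\ref{sec:class} constructs the retraction and proves Theorem~\ref{thm:sphere}. Theorem~\ref{thm:real} is proved in Section~\ref{sec:real}, and Theorems~\ref{thm:inv} and~\ref{thm:ax} in Section~\ref{sec:pot}.

\subsection{General notation}
The interval $I=[0,1]$ has coordinate $\tau$, and $j_\tau$ is the inclusion of the slice over $\tau$ in a product with $I$. The symbol $\deg$, and a subscript on a graded module, refer to total degree, which is form degree plus coefficient degree. Koszul signs are in force, so $d(\lambda x)=(-1)^{\deg\lambda}\lambda\,dx$ for $\lambda\in R$. We write $O(E)$ for any element of valuation at least $E$.

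\section{$A_\infty$ structures}\label{sec:ainf}

\subsection{Construction}
We treat algebras and pseudoisotopies together. Let $P$ be a point or $I$, let $p:P\times L\to P$ be the projection, and put
\[
R_P=A^*(P)\otimes R,\qquad C_P=A^*(P\times L)\otimes R,\qquad D_P=A^*(P\times X,P\times L)\otimes Q.
\]
Integration over the fiber, $p_*:C_P\to R_P$, is left $R_P$-linear. It commutes with $d$ because $L$ is closed, and it vanishes on $R_P\cdot1$ because $n>0$. When $P$ is a point, $p_*=\int_L$.

A \textbf{background} over $P$ is a smooth family $\{J_\tau\}_{\tau\in P}$ in $\J$ together with a closed $\gamma\in(\I_QD_P)_2$. The moduli spaces of the family have evaluation maps to $P\times L$ and $P\times X$. So formulas~\eqref{eq:m} and~\eqref{eq:pair}, with integrals read as push-forwards to $P$, define operations $\m_k$ on $C_P$, an element $\m_{-1}\in R_P$, and an $R_P$-valued pairing. For $b\in(\I_RC_P)_1$, define $F(b)$ and $\Psi(b)$ as before.

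\subsection{Properties}

\begin{prop}[\cite{ST1}]\label{prop:ST1}
The operations of a background satisfy the following.
\begin{enumerate}
\item\label{p:ainf} ($A_\infty$ relations) For $k\ge0$, the operation $\m_k$ has degree $2-k$, and the valuation of its output is at least the sum of those of its inputs. Moreover,
\[
\sum_{0\le i\le j\le k}(-1)^{\sum_{q\le i}(\deg x_q+1)}\m_{k-j+i+1}\big(x_1,\dots,x_i,\m_{j-i}(x_{i+1},\dots,x_j),x_{j+1},\dots,x_k\big)=0.
\]
\item\label{p:unit} (Linearity and unit) The operations $\m_1-d$ and $\m_k$, $k\ge2$, are multilinear over the even part of $R_P$. We have $\m_2(1,x)=x=(-1)^{\deg x}\m_2(x,1)$, and any other $\m_k$ vanishes when one of its inputs is $1$.
\item\label{p:zero} (Energy zero) We have $\m_{0,\beta_0}=-\gamma|_{P\times L}$, $\m_{1,\beta_0}=d$ and $\m_{2,\beta_0}(x,y)=(-1)^{\deg x}x\wedge y$. For all other $k\ge-1$, we have $\m_{k,\beta_0}=0$.
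\item\label{p:top} (Top degree) For $k\ge0$ and $\beta\ne\beta_0$, the output of $\m_{k,\beta}$ has no component of form degree $\dim(P\times L)$.
\item\label{p:res} (Restriction) For $P=I$, the map $j_\tau^*$ intertwines $p_*$ and the $\m_k$, $k\ge-1$, with $\int_L$ and the operations of the background $(J_\tau,j_\tau^*\gamma)$.
\end{enumerate}
\end{prop}

In~\cite{ST1}, see Propositions 2.6, 3.5, 4.5, 4.12 for~\eqref{p:ainf}; Propositions 3.1, 3.2, 4.6, 4.10 for~\eqref{p:unit}; Propositions 3.8, 4.15 for~\eqref{p:zero}; and Propositions 3.12, 4.17 for~\eqref{p:top}. Property~\eqref{p:res} is base change for fiber integration; see Lemma~4.7 there.

The next two propositions are needed only in Section~\ref{sec:pot}. The first is stated for the case of equal inputs.

\begin{prop}[{\cite[Proposition 4.20]{ST1}}]\label{prop:iso}
Let $P=I$ and $b\in(\I_RC_I)_1$, and write $F_k=\m_k(b^{\otimes k})$ for $k\ge0$. Then
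\[
d\langle F_k,b\rangle=-\sum_{\substack{i+j=k+1\\ i,j\ge0}}i\,\langle F_i,F_j\rangle,\qquad
d\m_{-1}=-\tfrac12\langle F_0,F_0\rangle+\widetilde{GW},
\]
where the contribution of spheres $\widetilde{GW}\in R_I$ is free of $s$ and involves only classes coming from $H_2(X;\Z)$.
\end{prop}

\begin{prop}[{\cite[Theorem 3 and Propositions 3.6, 3.7, 3.9]{ST1}}]\label{prop:div}
Let $P$ be a point and $k\ge-1$. Let $\partial$ be a linear combination of the $\partial_{t_j}$ with $\deg t_j$ even, acting on the operations through their dependence on $\gamma$.
\begin{enumerate}
\item If $\partial\gamma=1$, then $\partial\m_0=-1$ and $\partial\m_k=0$ for $k\ne0$.
\item If $\partial\gamma=\eta\in A^2(X,L)$ and $\beta\mapsto\int_\beta\eta$ descends to $\Pi$, then $\partial\m_{k,\beta}=(\int_\beta\eta)\,\m_{k,\beta}$.
\end{enumerate}
\end{prop}

\section{Classification of bounding pairs}\label{sec:class}

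\subsection{Curvature}

\begin{dfn}\label{dfn:gauge}
Given a background over $P$, an element $b\in(\I_RC_P)_1$ is a \textbf{bounding chain} if $F(b)=c\cdot1$ for a closed $c\in(\I_RR_P)_2$. A bounding pair $(\gamma,b)$ for $J$ and a bounding pair $(\gamma',b')$ for $J'$ are \textbf{gauge equivalent} if some background and bounding chain over $I$ restrict to $(J,\gamma,b)$ at $\tau=0$ and to $(J',\gamma',b')$ at $\tau=1$.
\end{dfn}

Fix a background over $P$. By Gromov compactness, there is $\hbar\in(0,1]$ such that every non-constant stable map in the family has area at least $\hbar$.

\begin{lm}\label{lm:F}
Let $0<\e\le\hbar$ and $E\ge\e$, and let $b\in(C_P)_1$ be $O(\e)$.
\begin{enumerate}
\item\label{F:lin} We have $F(b)=O(\e)$. If $x\in(C_P)_1$ is $O(E)$, then $F(b+x)=F(b)+dx+O(E+\e)$.
\item\label{F:bianchi} If $F(b)\in R_P\cdot1+O(E)$, then $dF(b)=O(E+\e)$.
\item\label{F:int} We have $p_*F(b)=d\,p_*b$.
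\end{enumerate}
\end{lm}

\begin{proof}
(1) By the energy zero property, $\m_0=O(\e)$ and $\m_1-d$ raises valuation by at least $\e$. In particular, $F(b)=O(\e)$. Each term of $F(b+x)-F(b)$ with $k\ge2$ has one input equal to $x$ and another that is $O(\e)$.

(2) Put $K(y)=\sum_{i,j\ge0}\m_{i+j+1}(b^{\otimes i},y,b^{\otimes j})-dy$. As in (1), the operator $K$ raises valuation by at least $\e$. For $c\in(R_P)_2$, linearity and the unit property give $K(c\cdot1)=c(b-b)=0$. The $A_\infty$ relations with all inputs $b$ sum to $dF(b)+K(F(b))=0$. So, if $F(b)-c\cdot1=O(E)$, then
\[
dF(b)=-K\big(F(b)-c\cdot1\big)=O(E+\e).
\]

(3) Since $\deg b$ is odd, $b\wedge b=0$. Hence
\begin{equation}\label{eq:F}
F(b)=db-\gamma|_{P\times L}+y,\qquad y=\sum_{k\ge0,\ \beta\ne\beta_0}T^\beta\m_{k,\beta}(b^{\otimes k}).
\end{equation}
The term $\gamma|_{P\times L}$ is a constant function, so $p_*$ kills it. By the top degree and restriction properties, $y$ has no top degree component, either on $P\times L$ or on any fiber of $p$. These components determine $p_*y$, so $p_*y=0$.
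\end{proof}

\begin{lm}\label{lm:rho}
If $(\gamma,b)\sim(\gamma',b')$, then $[\gamma]=[\gamma']$ and $\int_Lb=\int_Lb'$.
\end{lm}

\begin{proof}
Let $(\tilde\gamma,\tilde b)$ be a gauge equivalence. The homotopy formula gives $\gamma'-\gamma=d\xi$ with $\xi=\int_0^1j_\tau^*(\iota_{\partial_\tau}\tilde\gamma)\,d\tau$, and $\xi$ vanishes on $L$. By Lemma~\ref{lm:F}\eqref{F:int}, we have $d\,p_*\tilde b=p_*F(\tilde b)=0$. So $p_*\tilde b$ has the same restriction to both ends of $I$.
\end{proof}

\subsection{The retraction}
Choose a Riemannian metric on $L$, and let $\cH$ be the orthogonal projection onto harmonic forms. By the Hodge theorem~\cite[Chapter 6]{War}, harmonic $i$-forms are in bijection with $H^i(L;\R)$, and there is an operator $G$ on $A^*(L)$ that commutes with $d$ and satisfies $(dd^*+d^*d)G=\Id-\cH$. By the elliptic estimates, $G$ is continuous in the $C^\infty$ topology. Thus $h=d^*G$ is continuous, has degree $-1$, and satisfies
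\begin{equation}\label{eq:hodge}
dh+hd=\Id-\cH.
\end{equation}

Extend $h$ and $\cH$ to forms on $I\times L$ by
\[
h(x_\tau+d\tau\wedge y_\tau)=hx_\tau-d\tau\wedge hy_\tau,\qquad
\cH(x_\tau+d\tau\wedge y_\tau)=\cH x_\tau+d\tau\wedge\cH y_\tau,
\]
where $x_\tau,y_\tau\in A^*(L)$. We call the form degree of $x_\tau$ or $y_\tau$ the \textbf{$L$-degree} of the corresponding term. By continuity, $h$ preserves smoothness in $\tau$ and anticommutes with $d\tau\wedge\partial_\tau$, so~\eqref{eq:hodge} remains true. It also holds on $C_P$, once we put $h(\lambda x)=(-1)^{\deg\lambda}\lambda\,hx$ and $\cH(\lambda x)=\lambda\,\cH x$ for $\lambda\in R$.

The operator $h$ commutes with $j_\tau^*$ and does not decrease valuation. Since it lowers $L$-degree,
\begin{equation}\label{eq:h}
h(R_P\cdot1)=0,\qquad p_*\circ h=0.
\end{equation}
Consequently, the map
\[
\Phi:(\I_RC_P)_1\longrightarrow(\I_RC_P)_1,\qquad \Phi(b)=b-hF(b),
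\]
fixes every bounding chain, preserves $p_*b$, and commutes with $j_\tau^*$.

\begin{prop}\label{prop:r}
Let $b\in(\I_RC_P)_1$ satisfy $d\,p_*b=0$, and put $b_m=\Phi^m(b)$. Assume that
\begin{equation}\label{eq:star}
\text{no $\cH F(b_m)$ has a component of $L$-degree strictly between $0$ and $n$.}\tag{$*$}
\end{equation}
Then $b_m$ converges to a bounding chain $r(b)$ with $p_*r(b)=p_*b$. If $P=I$ and $j_\tau^*b$ is a bounding chain for some $\tau$, then $j_\tau^*r(b)=j_\tau^*b$.
\end{prop}

\begin{proof}
Since $p_*b_m=p_*b$, Lemma~\ref{lm:F}\eqref{F:int} gives $p_*F(b_m)=0$. A top form on $L$ with integral zero is exact, so $\cH F(b_m)$ has no component of $L$-degree $n$. Harmonic functions on $L$ are constant, so~\eqref{eq:star} yields
\begin{equation}\label{eq:harm}
\cH F(b_m)\in R_P\cdot1.
\end{equation}

Let $\e=\min(\hbar,\nu(b))$. We show by induction that
\[
b_m=O(\e),\qquad F(b_m)\in R_P\cdot1+O\big((m+1)\e\big).
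\]
For $m=0$, this is Lemma~\ref{lm:F}\eqref{F:lin}. Assume it for $m$, and put $E=(m+1)\e$. By~\eqref{eq:h},
\begin{equation}\label{eq:cauchy}
b_{m+1}-b_m=-hF(b_m)=O(E).
\end{equation}
Using Lemma~\ref{lm:F}\eqref{F:lin}, equation~\eqref{eq:hodge} and Lemma~\ref{lm:F}\eqref{F:bianchi}, in this order, we find
\begin{align*}
F(b_{m+1})&=F(b_m)-dhF(b_m)+O(E+\e)\\
&=\cH F(b_m)+h\,dF(b_m)+O(E+\e)\\
&=\cH F(b_m)+O(E+\e).
\end{align*}
In view of~\eqref{eq:harm}, this completes the induction.

By~\eqref{eq:cauchy}, the sequence $b_m$ has a limit $r(b)=O(\e)$. The map $F$ is continuous and $R_P\cdot1$ is closed in the valuation topology, so $F(r(b))=c\cdot1$ with $c\in(\I_RR_P)_2$. Lemma~\ref{lm:F}\eqref{F:bianchi}, applied with $E$ arbitrarily large, gives $dc=0$. The remaining two equalities hold for each $b_m$ by the properties of $\Phi$ noted above, and hence hold in the limit.
\end{proof}

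\subsection{Existence and gauge equivalence}
Fix $v\in A^n(L)$ with $\int_Lv=1$.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
There are no non-zero harmonic forms of degree strictly between $0$ and $n$, so~\eqref{eq:star} always holds.

\emph{Surjectivity.} Given $(\Gamma,a)$ in the target of $\varrho$, take any $J\in\J$ and any representative $\gamma\in(\I_QD)_2$ of $\Gamma$. By Proposition~\ref{prop:r} over a point, $(\gamma,r(av))$ is a bounding pair, and $\int_Lr(av)=a$.

\emph{Injectivity.} Let $(\gamma,b)$ and $(\gamma',b')$ be bounding pairs for $J$ and $J'$ with the same image under $\varrho$. Write $\gamma'-\gamma=d\xi$ with $\xi\in(\I_QD)_1$. After subtracting a constant, we may assume $\xi|_L=0$. A path from $J$ to $J'$ and the form
\[
\tilde\gamma=\gamma+d(\tau\xi)
\]
constitute a background over $I$ joining $(J,\gamma)$ to $(J',\gamma')$. Since $\int_Lb=\int_Lb'$, the fiber integral of $(1-\tau)b+\tau b'$ is constant. By Proposition~\ref{prop:r} over $I$,
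\[
\tilde b=r\big((1-\tau)b+\tau b'\big)
\]
is a bounding chain with $j_0^*\tilde b=b$ and $j_1^*\tilde b=b'$.
\end{proof}

\section{Real bounding pairs}\label{sec:real}

In this section we work in a real setting with a spin structure on $L$. A background is called real if $\gamma$ is real and each $J_\tau$ lies in $\J_\phi$.

\subsection{Conjugation}
Conjugation sends a disk $u$ to $z\mapsto\phi(u(\bar z))$ and each marked point to its complex conjugate. It preserves $\beta\in\Pi$ by the choice of $S_L$. We quote its effect on orientations from~\cite[Theorem 1.3 and Remark 1.2]{FOOOinv}; see also~\cite[Proposition 5.1]{Sol1}. Consider the moduli space of disks with $l$ interior points and $k+1$ boundary points in arbitrary order. If $L$ is spin, conjugation acts on the orientation of this space by $(-1)^{\mu(\beta)/2+k+1+l}$. This is a statement about linearized operators, so it does not matter that~\cite{FOOOinv} takes $J$ compatible and $L$ the whole fixed locus.

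Reversing the labels $1,\dots,k$ restores the cyclic order and multiplies the orientation by $(-1)^{k(k-1)/2}$. We obtain an involution $\tilde\phi$ of $\M_{k+1,l}(\beta)$, of sign
\begin{equation}\label{eq:sign}
(-1)^{\mu(\beta)/2+1+k+l+k(k-1)/2},
\end{equation}
such that $evb_0\circ\tilde\phi=evb_0$, $evb_j\circ\tilde\phi=evb_{k+1-j}$ for $j\ge1$, and $evi_j\circ\tilde\phi=\phi\circ evi_j$. Over $I$, it acts on each slice and has the same sign.

\begin{lm}\label{lm:Freal}
If the background and $b\in(\I_RC_P)_1$ are real, then so are $F(b)$ and $\Phi(b)$.
\end{lm}

\begin{proof}
The term $db$ of $F(b)$ is real. Every other term is a numerical multiple of $T^\beta(evb_0)_*\eta$, where
\[
\eta=\bigwedge_{j=1}^levi_j^*\gamma\wedge\bigwedge_{j=1}^kevb_j^*b.
\]
The operator $\sigma\tilde\phi^*$ negates each of the $k+l$ factors and reverses the order of the $k$ odd ones. So $\sigma\tilde\phi^*\eta=(-1)^{k+l+k(k-1)/2}\eta$. Pushing forward and using~\eqref{eq:sign}, we get
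\[
\sigma(evb_0)_*\eta=-(-1)^{\mu(\beta)/2}(evb_0)_*\eta,
\]
which says that $T^\beta(evb_0)_*\eta$ is real. Finally, $h$ commutes with $\sigma$.
\end{proof}

\subsection{The real spin case}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
On a monomial $\lambda\in R$ free of $s$, the involution $\sigma$ acts by $(-1)^{\deg\lambda/2}$. If $n\equiv3\pmod4$, then $\deg s\equiv2\pmod4$, and the same rule holds for all monomials. If $n$ is even, then $s^2=0$, and the monomials of odd degree are those of the form $s\lambda$. In both cases,
\begin{equation}\label{eq:realdeg}
\text{a monomial is real if and only if its degree is $2$ or $1-n$ modulo $4$.}
\end{equation}
So a real element of $(C_P)_2$ has components only in form degrees $0$ and $n+1$ modulo $4$. The $L$-degree equals the form degree or is one less, so it is $0$, $3$, $n$ or $n+1$ modulo $4$. For a real background and a real $b$, every $F(b_m)$ is real by Lemma~\ref{lm:Freal}. Therefore~\eqref{eq:hyp} implies~\eqref{eq:star}. Moreover, the limit $r(b)$ in Proposition~\ref{prop:r} is then real.

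The proof of Theorem~\ref{thm:sphere} now applies, because all of its inputs can be taken real. Indeed, $av$ is real by~\eqref{eq:realdeg}, and $(1-\tau)b+\tau b'$ is real when $b$ and $b'$ are. The representative $\gamma$ and the primitive $\xi$ are made real by applying $\frac12(\Id-\sigma\phi^*)$. The path of almost complex structures is chosen in $\J_\phi$.
\end{proof}

\begin{rem}
For $n=2,3$, a real element of $C_2$ is a function, so $h$ kills it. Thus $r(sv)=sv$, and the point constraint needs no correction. This is the fact on which the comparison with Welschinger's invariants in~\cite{ST2} rests.
\end{rem}

\section{Superpotential}\label{sec:pot}

\subsection{Invariance}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $b$ be a bounding chain over $I$, with $F(b)=c\cdot1$. The pairing is symmetric on elements of degree $2$. So the weight $i$ in Proposition~\ref{prop:iso} may be replaced by $(i+j)/2=(k+1)/2$. Dividing by $k+1$ and summing, we obtain
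\[
d\Psi(b)=-\tfrac12\langle F(b),F(b)\rangle+\widetilde{GW}=-\tfrac12p_*(c^2\cdot1)+\widetilde{GW}=\widetilde{GW}.
\]
Since $\Id-\D$ kills $\widetilde{GW}$, the form $(\Id-\D)\Psi(b)\in R_I$ is closed. Hence its restrictions to the two ends of $I$ agree. By the restriction property, these are $(-1)^n$ times the two superpotentials.
\end{proof}

\subsection{Axioms}

\begin{proof}[Proof of Theorem~\ref{thm:ax}]
Choose representatives $\gamma_j$ of $\Gamma_j$, which in the real case are eigenvectors of $\phi^*$. We compute $\Omega$ from the bounding pair
\[
\gamma=\sum_jt_j\gamma_j,\qquad b=r(sv)=\lim_mb_m,\qquad b_m=\Phi^m(sv).
\]

\emph{Degree and symmetry.} Each $\langle\m_k(b^{\otimes k}),b\rangle$ has degree $3-n$. So does $\m_{-1}$, because $\dim\M_{0,l}(\beta)=n-3+\mu(\beta)+2l$. A non-zero invariant therefore requires
\[
\mu(\beta)+k(1-n)+\sum_j(2-\deg A_j)=3-n,
\]
which is (1). Axiom (2) holds because the derivations $\partial_A$ graded commute.

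\emph{Unit and divisor.} We define an even continuous derivation $\theta$ of $R$ and a number $\kappa$. For the unit axiom, take $\theta=\partial_A$ with $A=1\in W$, and $\kappa=1$. For the divisor axiom, take $\theta=\partial_{A_l}-\theta'$ and $\kappa=0$, where $\theta'$ multiplies each monomial of class $\beta$ by $\int_\beta A_l$. Acting on coefficients, $\theta$ commutes with $h$ and $\D$. In both cases, Proposition~\ref{prop:div} says that
\[
\theta\m_0=-\kappa\cdot1,\qquad \theta\m_k=0\quad(k\ne0).
\]
If $\theta b_m=0$, the Leibniz rule gives $\theta F(b_m)=-\kappa\cdot1$, and then $\theta b_{m+1}=0$ because $h(1)=0$. Since $\theta(sv)=0$, it follows that $\theta b=0$. Therefore $\theta\Psi(b)=\langle-\kappa\cdot1,b\rangle=\kappa s$, and
\[
\theta\Omega=(-1)^n\kappa s.
\]
Comparing coefficients gives (3) and (5).

\emph{Zero.} Work modulo the monomials with $\omega(\beta)>0$. If $b_m\equiv sv$, then $F(b_m)\equiv-\gamma|_L$ by~\eqref{eq:F}, and this constant is killed by $h$. Hence $b\equiv sv$. The energy zero property now gives
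\[
\Psi(b)\equiv\langle-\gamma|_L,sv\rangle=(\gamma|_L)\,s.
\]
Since $\gamma_j|_L=0$ unless $\deg\Gamma_j=0$, this proves (4).

\emph{Deformation invariance.} It suffices to show that the invariants are locally constant in $\omega$. Taming is an open condition, so we may use one $J$ for all nearby forms. The coefficient of a given monomial in $b_m$ is a finite sum of terms built from $h$, $v$, the $\gamma_j$, and the moduli spaces of $J$. None of these involves $\omega$. Each coefficient stabilizes as $m\to\infty$, so $b$ is the same formal series for all nearby forms. By~\eqref{eq:Omega}, so is $\Omega$.
\end{proof}

\end{document}
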